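\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}

\title{Exact Hawking thermality from the quantum depletion of a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum depletion has been compared with Hawking radiation by matching Bogoliubov coefficients at low momentum. We replace this matching by an exact statement, within Bogoliubov theory and with the full dispersion relation. The ground state of a condensate with contact interaction, restricted to a half-space, is a thermal state of the same gas redshifted by a horizon of surface gravity $\kappa$. In one dimension the temperature is $\kappa/2\pi$ at every frequency, with no correction from the healing length. At transverse momentum $p$ it is multiplied by the arithmetic-geometric mean of $\alpha_p^{1/2}$ and $\alpha_p^{-1/2}$, where $\alpha_p$ is the depletion parameter. We also prove a converse. A non-degenerate gapped free boson of finite range has this property if and only if its Hamiltonian is local and its squared dispersion relation is at most quartic.
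\end{abstract}

\section{Introduction}

Even at zero temperature, the interactions in a Bose gas keep some atoms out of the condensate. This quantum depletion has been measured in a homogeneous gas \cite{Lopes}. Like Hawking radiation \cite{Hawking}, it comes from a mixing of creation and annihilation operators, and Dvali and Gomez proposed that the two effects coincide in a condensate of gravitons \cite{Dvali}. The central step in Hawking's calculation is the relation $|v|=e^{-\pi\omega/\kappa}|u|$ between the Bogoliubov coefficients. Arraut \cite{Arraut} matched it with the corresponding ratio in a condensate, obtained a surface gravity at low momentum, and argued that zero temperature is equivalent to the presence of a horizon. That matching, however, is a definition of $\kappa$. The resulting $\kappa$ depends on the frequency, and no horizon enters the calculation.

Several lines of work bear on whether an exact version exists. In \cite{Leonhardt}, the Hawking effect of a sonic hole was described as a depletion. In \cite{Larre,Coutant}, temperatures of flowing condensates were obtained with the full dispersion, at low frequency. For relativistic fields, the vacuum on a half-space is exactly thermal for the boost \cite{BW,Unruh}. In \cite{Campo,Busch}, dispersion was shown to spoil exact thermality in the Rindler wedge and in de Sitter space. In \cite{DelPorro}, the Unruh temperature was recovered by introducing an accelerated aether with a universal horizon. In \cite{Laguna}, it was proposed to simulate a horizon by making the couplings of a cold gas proportional to the position. The spatial entanglement of the Bogoliubov vacuum was studied in \cite{Frerot,Sanchez}.

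The closest results concern entanglement Hamiltonians. Corner transfer matrices, whose generator acts as a lattice boost \cite{Thacker}, give a linearly weighted Hamiltonian for half of a harmonic chain \cite{Peschel,EDTP}. Eisler \cite{Eisler} proved the same form for free non-relativistic fermions. We borrow from these works the variable $\int dk/\epsilon(k)$ and its elliptic parametrization, and from Unruh \cite{Unruh} the use of analyticity to construct the exterior modes.

In this paper we couple the condensate to a horizon and calculate its Bogoliubov coefficients in closed form. They obey Hawking's relation at all frequencies, and the depletion fixes the temperature and all the occupation numbers (Result 1). We then determine which free bosons of finite range share this property (Result 2). The answer selects the contact interaction among pair potentials, and it includes the scalar field with quartic dispersion but not the one with sextic dispersion. To our knowledge, neither result has appeared before.

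\section{A gas of bosons at a horizon}

We set $\hbar=m=k_B=1$ and consider a gas of density $n$ with a radial pair potential $V$. We write the field as $\Psi=\sqrt n+(\eta+i\theta)/\sqrt2$, with $[\eta({\bf r}),\theta({\bf r}')]=i\delta({\bf r}-{\bf r}')$, and keep the quadratic terms of the Hamiltonian. The horizon will be the plane $x=0$. We expand in real standing waves along this plane. Each of them, with transverse momentum $p\ge0$, gives an independent channel with Hamiltonian
\begin{equation}\label{H}
H=\frac12\int dx\,(\theta A\theta+\eta B\eta),\qquad A=\frac{k^2+p^2}{2},\qquad B=A+2n\tilde V .
\end{equation}
Here $k=-i\partial_x$ and $\tilde V$ is the Fourier transform of $V$. A one-dimensional gas has only the channel $p=0$. For the contact interaction $n\tilde V=c^2$, where $c$ is the speed of sound, so that
\begin{equation}
B=\frac{k^2+P^2}{2},\qquad P=\sqrt{p^2+4c^2}.
\end{equation}

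\subsection{Quantum depletion}

Let $\epsilon=\sqrt{AB}$ and $S=\sqrt{A/B}$. The Hamiltonian (\ref{H}) is diagonalized by quasiparticles $b_k$ of energy $\epsilon(k)$, and the ground state obeys $b_k|0\rangle=0$. For real functions $f,g$, with $\hat f(k)=(2\pi)^{-1/2}\int f e^{-ikx}dx$, the smeared field is
\begin{equation}\label{F}
\Phi(f,g)=\int(f\eta+g\theta)\,dx=\int(\bar Fb_k+Fb_k^\dagger)\,dk,\qquad
F=\frac{S^{1/2}\hat f+iS^{-1/2}\hat g}{\sqrt2}.
\end{equation}
The state is Gaussian, with $\langle\Phi_1\Phi_2\rangle=\int\bar F_1F_2\,dk$. The number of depleted atoms in a mode is $\alpha^2/(1-\alpha^2)$, where $\alpha=(1-S)/(1+S)$.

For the contact interaction, write the total momentum as $2c\sinh s$. Then $S=\tanh s$, $\alpha=e^{-2s}$ and $\epsilon=c^2\sinh2s$. The matching of \cite{Arraut}, taken with the sign $\alpha=e^{-\pi\epsilon/\kappa}$ required by $\alpha<1$, gives $\kappa=\pi\epsilon/{\rm arsinh}(\epsilon/c^2)$. This is not constant, so the depletion itself is not a Planck distribution.

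We will need the values for a momentum parallel to the horizon, that is, at $k=0$:
\begin{equation}\label{alpha}
\alpha_p=\frac{P-p}{P+p},\qquad n_p=\frac{\alpha_p^2}{1-\alpha_p^2}.
\end{equation}

\subsection{The redshifted gas}\label{red}

In a static metric $-N(x)^2c^2dt^2+d{\bf r}^2$, gravity multiplies the energy density by the lapse $N$. Outside a horizon of surface gravity $\kappa$, the Rindler form of the lapse is $N=\kappa x/c$. The uniform condensate still minimizes the weighted energy $\int N[\frac12|\nabla\Psi|^2+\frac12\tilde V(|\Psi|^2-n)^2]$. Its fluctuations have the Hamiltonian
\begin{equation}\label{HR}
H_\kappa=\frac\kappa cH_R,\qquad H_R=\frac14\int_0^\infty x\left(\theta'^2+p^2\theta^2+\eta'^2+P^2\eta^2\right)dx .
\end{equation}
The quadratic forms in $H_R$ are those of
\begin{equation}
A_x=\tfrac12(xA+Ax),\qquad B_x=\tfrac12(xB+Bx).
\end{equation}
We use the same definition for general $A$ and $B$. The Heisenberg evolution generated by $H_R$ acts on the test functions as
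\begin{equation}\label{eom}
\dot f=-B_xg,\qquad \dot g=A_xf .
\end{equation}

In momentum space $A_x=A^{1/2}i\partial_kA^{1/2}$, and likewise for $B_x$. Since $S^{-1/2}A^{1/2}=S^{1/2}B^{1/2}=\epsilon^{1/2}$, eq.~(\ref{eom}) becomes
\begin{equation}\label{D}
\dot F=iDF,\qquad D=\epsilon^{1/2}\,i\partial_k\,\epsilon^{1/2}.
\end{equation}
Define the rapidity $\tau$ by $d\tau=dk/\epsilon$. The map $F\mapsto\epsilon^{1/2}F$ is unitary from $L^2(dk)$ to $L^2(d\tau)$, and it turns $D$ into $i\partial_\tau$. The redshifted evolution is therefore a translation in rapidity.

For the contact interaction the range of $\tau$ has an end at $k=\pm\infty$ which is reached in finite time. We have to find how the evolution continues there, and what it means for $F$ to be localized outside the horizon.

\subsection{Modes of the exterior region}\label{modes}

We use the Jacobi functions of modulus $\mu=2c/P$ and argument $w=P\tau/2$, and put
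\begin{equation}\label{unif}
k=-P\,{\rm cs}\,w,\qquad y_1=-P\,{\rm ds}\,w,\qquad y_2=-P\,{\rm ns}\,w .
\end{equation}
The standard identities \cite{DLMF} give $y_1^2=k^2+p^2$, $y_2^2=k^2+P^2$ and $dk/d\tau=y_1y_2/2=\epsilon$. With $K$ the complete elliptic integral as a function of the modulus, define
\begin{equation}\label{Lbeta}
L=\frac{4K(2c/P)}{P},\qquad \beta=\frac{8K(p/P)}{P}.
\end{equation}
The interval $|\tau|<L/2$ covers the real momenta once, with $k=\infty$ at $\tau=0$. On it, $y_1$ and $y_2$ have the sign of $k$. For $p=0$ we have $L=\infty$, $\beta=2\pi/c$, and
\begin{equation}
k=y_1=-\frac{2c}{\sinh c\tau},\qquad y_2=-2c\coth c\tau .
\end{equation}
The three functions (\ref{unif}) are odd, and they transform as follows:
\begin{equation}\label{sym}
\begin{array}{lcl}
\tau\to\tau+L&:&(k,y_1,y_2)\to(k,-y_1,-y_2),\\
\tau\to\tau-i\beta/2&:&(k,y_1,y_2)\to(-k,-y_1,y_2),\\
\tau\to\tilde\tau\equiv-i\beta/2-\tau&:&(k,y_1,y_2)\to(k,y_1,-y_2).
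\end{array}
\end{equation}

Let $Z$ be the strip $-\beta/2<{\rm Im}\,\tau<0$, taken modulo $L$ when $p>0$. The function $k(\tau)$ maps $Z$ two-to-one onto the lower half-plane, and the two preimages of a point are $\tau$ and $\tilde\tau$. For $p=0$ this is elementary. For $p>0$, $k$ is elliptic of order two, with periods $L$ and $i\beta$. Each boundary circle of $Z$ covers the extended real axis once, so $k$ is never real inside $Z$. The behavior $k\approx-2/\tau$ near the origin then selects the lower half-plane.

Let $\mathcal T$ be the set of pairs $(f,g)$ of real functions which vanish for $x<0$, and which on $[0,\infty)$ are smooth and rapidly decreasing with all their derivatives. They need not vanish at $x=0$. For $p=0$ we also require $\int g\,dx=0$, so that only the gradient of the phase is observed. The fields $\Phi(f,g)$ with $(f,g)\in\mathcal T$ are the exterior observables.

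By the Paley--Wiener theorem, the transforms of these half-line functions are exactly the functions that
\begin{itemize}
\item are holomorphic for ${\rm Im}\,k<0$ and obey $\hat f(-k)=\overline{\hat f(k)}$ for real $k$;
\item are smooth up to the boundary, including $k=\infty$ in the coordinate $1/k$, and vanish at $k=\infty$.
\end{itemize}
This form of the theorem follows by expanding in Laguerre functions, whose transforms are proportional to $(1-ik)^j/(1+ik)^{j+1}$.

To each pair we associate
\begin{equation}\label{G}
G(\tau)={\rm sgn}(k)\,\epsilon^{1/2}F=\tfrac12\left[y_1\hat f(k)+iy_2\hat g(k)\right].
\end{equation}
This function is holomorphic in the strip. It is smooth on the closed strip, because the zeros of $\hat f$ and $\hat g$ at $k=\infty$ cancel the poles of $y_1$ and $y_2$. The second line of (\ref{sym}) gives
\begin{equation}\label{key}
G(\tau-i\beta/2)=-\overline{G(\tau)}\qquad(\tau\ {\rm real}).
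\end{equation}
For $p>0$, the first line gives $G(\tau+L)=-G(\tau)$. For $p=0$, at the two ends ${\rm Re}\,\tau\to\pm\infty$, $G$ is a smooth function of $z=e^{\mp c\tau}$ which vanishes at $z=0$. This holds because $k$ is a local coordinate equivalent to $z$, and $\hat g(0)=0$. We call $\mathcal G$ the set of all functions with the properties listed in this paragraph.

Every $G\in\mathcal G$ comes from a pair in $\mathcal T$. To see this, define
\begin{equation}\label{inv}
\hat f=\frac{G(\tau)+G(\tilde\tau)}{y_1},\qquad \hat g=\frac{G(\tau)-G(\tilde\tau)}{iy_2}.
\end{equation}
By (\ref{sym}), both expressions are unchanged under $\tau\to\tilde\tau$ and $\tau\to\tau+L$. They are therefore functions of $k$ in the lower half-plane. It remains to check their regularity and reality.
\begin{itemize}
\item The only zero of $y_2$ in $Z$ is a simple one at $\tau=-i\beta/4$. There $\tilde\tau=\tau$, so the second numerator vanishes.
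\item For $p>0$, the only zero of $y_1$ is a simple one at $\tau=L/2-i\beta/4$. There $\tilde\tau=\tau-L$, so the first numerator vanishes.
\item For $p=0$, $y_1$ has no zero in $Z$. The condition at the two ends makes $\hat f$ and $\hat g$ smooth at $k=0$, with $\hat g(0)=0$.
\item Both functions are smooth on the rest of the boundary, and they vanish at $k=\infty$, where $y_1$ and $y_2$ have poles.
\item For real $\tau$, eq.~(\ref{key}) gives $G(-\tau)=-\overline{G(\tilde\tau)}$ and $G(\tau-i\beta/2)=-\overline{G(\tau)}$. Evaluating (\ref{inv}) at $-\tau$ then gives $\hat f(-k)=\overline{\hat f(k)}$ and $\hat g(-k)=\overline{\hat g(k)}$.
\end{itemize}
Thus (\ref{G}) is a bijection from $\mathcal T$ onto $\mathcal G$.

The set $\mathcal G$ is invariant under real translations. Extension by zero to $x<0$ commutes with $\partial_xx\partial_x$, because $x\delta(x)=0$, so eq.~(\ref{D}) applies to $\mathcal T$. It follows that
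\begin{equation}\label{transl}
G_t(\tau)=G(\tau-t)
\end{equation}
solves (\ref{eom}) within $\mathcal T$ for all times. The solution is unique, since the positive energy $\int(fA_xf+gB_xg)\,dx$ is conserved. No boundary condition beyond regularity has been imposed at the horizon.

\subsection{Comparison with the Hawking process}\label{comp}

For $p>0$ we expand
\begin{equation}
G(\tau)=L^{-1/2}\sum_\lambda G_\lambda e^{-i\lambda\tau},\qquad \lambda\in\frac{2\pi}{L}\left(\mathbb Z+\tfrac12\right).
\end{equation}
For $p=0$, here and below, the sum becomes an integral over all real $\lambda$, and $L$ is replaced by $2\pi$ in the normalizations. Shifting the contour of the Fourier coefficient across the strip turns (\ref{key}) into
\begin{equation}\label{keyF}
G_{-\lambda}=-e^{-\beta\lambda/2}\,\overline{G_\lambda}.
\end{equation}

The operators
\begin{equation}
d_\lambda=\int\frac{{\rm sgn}(k)\,e^{i\lambda\tau(k)}}{\sqrt{L\epsilon(k)}}\,b_k\,dk
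\end{equation}
are canonical and annihilate $|0\rangle$. In terms of them, $\Phi=\sum_\lambda(\bar G_\lambda d_\lambda+G_\lambda d_\lambda^\dagger)$. Using (\ref{keyF}) to eliminate the negative values of $\lambda$, we get
\begin{equation}\label{r}
\Phi=\sum_{\lambda>0}\sqrt{1-e^{-\beta\lambda}}\left(\bar G_\lambda r_\lambda+G_\lambda r_\lambda^\dagger\right),\qquad
r_\lambda=\frac{d_\lambda-e^{-\beta\lambda/2}d_{-\lambda}^\dagger}{\sqrt{1-e^{-\beta\lambda}}}.
\end{equation}
The $r_\lambda$ are also canonical, and every exterior observable is built from them.

Conversely, they are built from exterior observables. For $p>0$, any finite set of coefficients $G_\lambda$ with $\lambda>0$, completed by (\ref{keyF}), defines an element of $\mathcal G$. For $p=0$, take $G_\lambda=Q(\lambda)e^{\beta\lambda/4-\lambda^2}$, where $Q$ is a polynomial with $Q(-\lambda)=-\overline{Q(\lambda)}$. Then $G$ is a polynomial times a Gaussian and belongs to $\mathcal G$. These coefficients are dense in $L^2(0,\infty)$, because polynomials are dense for the weight $e^{\beta|\lambda|/2-2\lambda^2}$ on the line.

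By (\ref{transl}), the modes evolve as $r_\lambda\to e^{-i\lambda t}r_\lambda$. Up to a constant, therefore,
\begin{equation}
H_\kappa=\sum_{\lambda>0}\omega\,r_\lambda^\dagger r_\lambda,\qquad \omega=\kappa\lambda/c .
\end{equation}
Writing $r_\lambda=\int(u_{\lambda k}b_k-v_{\lambda k}b_k^\dagger)\,dk$, we read off the Bogoliubov coefficients
\begin{equation}\label{uv}
u_{\lambda k}=\frac{{\rm sgn}(k)\,e^{i\lambda\tau(k)}}{\sqrt{L\epsilon(k)(1-e^{-\beta\lambda})}},\qquad v_{\lambda k}=e^{-\beta\lambda/2}\,u_{\lambda k}.
\end{equation}
In the ground state,
\begin{equation}
\langle r_\lambda r_{\lambda'}\rangle=0,\qquad \langle r_\lambda^\dagger r_{\lambda'}\rangle=\frac{\delta_{\lambda\lambda'}}{e^{\beta\lambda}-1}.
\end{equation}
A Gaussian state with these moments is the thermal state of $H_R$ at inverse temperature $\beta$. Equivalently, $W(t)=\langle\Phi_1\Phi_2(t)\rangle=\sum_\lambda\bar G_{1\lambda}G_{2\lambda}e^{i\lambda t}$ satisfies the Kubo--Martin--Schwinger (KMS) condition
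\begin{equation}\label{KMS}
W(t+i\beta)=\langle\Phi_2(t)\Phi_1\rangle ,
\end{equation}
which follows from (\ref{keyF}) on replacing $\lambda$ by $-\lambda$.

We now express the result through the depletion. Let ${\rm M}$ denote the arithmetic-geometric mean. Gauss's formula $K(\mu)=\pi/[2{\rm M}(1,\sqrt{1-\mu^2})]$ and eq.~(\ref{Lbeta}) give
\begin{equation}
\frac{2\pi}{L}={\rm M}(p,P),\qquad \frac{2\pi}{c\beta}={\rm M}\!\left(\frac{P}{2c},1\right)={\rm M}(\alpha_p^{1/2},\alpha_p^{-1/2}).
\end{equation}
The last equality is one step of the iteration that defines ${\rm M}$.

For $p>0$, let $q_p=\exp[-\pi K(\sqrt{1-\alpha_p^2})/K(\alpha_p)]$ be the nome of the modulus $\alpha_p$. By (\ref{alpha}), $\alpha_p$ is the descending Landen transform of $\mu$, so $q_p$ is the square of the nome of $\mu$. This means $q_p=e^{-\pi\beta/L}$, and the $j$-th mode has $e^{-\beta\lambda_j}=q_p^{2j+1}$. Finally, Jacobi's product formula \cite{DLMF} states that
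\begin{equation}
1-\alpha_p^2=\prod_{j\ge0}\left(\frac{1-q_p^{2j+1}}{1+q_p^{2j+1}}\right)^8 .
\end{equation}
We have proved the following.

\medskip\noindent
{\bf Result 1.} {\it For the contact interaction and every channel $p\ge0$, the Bogoliubov ground state restricted to $x>0$ is the thermal state of $H_\kappa$ at the temperature
\begin{equation}\label{T}
T_p=\frac{\kappa}{2\pi}\,{\rm M}(\alpha_p^{1/2},\alpha_p^{-1/2}).
\end{equation}
The coefficients (\ref{uv}) obey $|v|=e^{-\omega/2T_p}|u|$ for all momenta and all frequencies.

For $p=0$, every frequency $\omega>0$ occurs, $T_0=\kappa/2\pi$, and $|v|=e^{-\pi\omega/\kappa}|u|$.

For $p>0$, the frequencies are $\omega_j=(\kappa/c)(j+\frac12){\rm M}(p,P)$ with $j=0,1,\dots$, and the reduced density matrix is proportional to $e^{-H_\kappa/T_p}$. The occupation numbers $\mathcal N_j$ are related to the depletion by
\begin{equation}\label{dict}
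\mathcal N_j=\frac{1}{q_p^{-(2j+1)}-1},\qquad 1+n_p=\prod_{j\ge0}(1+2\mathcal N_j)^8 .
\end{equation}}

The depletion parameter is thus an elliptic modulus, and the Boltzmann factors of the horizon are the odd powers of its nome. Different channels have different temperatures, with $T_p\approx(\kappa/2\pi)(1+p^2/16c^2)$ at small $p$.

There is an independent check for $p>0$. In the basis of Laguerre functions with decay rate $P$, the half-line becomes a half-chain and $k=P\tan(\phi/2)$. Then $S^2\propto(1-\alpha_p)^2+4\alpha_p\sin^2(\phi/2)$, which is the squared frequency of a harmonic chain. Its corner-transfer-matrix spectrum \cite{Peschel,EDTP} gives the same factors $q_p^{2j+1}$.

Result 1 does not conflict with \cite{Campo}. There, an observer accelerates through an unchanged medium, while here the medium itself is redshifted.

\subsection{Other interactions and dispersion relations}\label{conv}

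We now let $A(k)$ and $B(k)$ in (\ref{H}) be general even positive functions, subject to three assumptions.
\begin{enumerate}
\item[(i)] Finite range: $A$ and $B$ are Fourier transforms of compactly supported distributions. In particular they are entire.
\item[(ii)] $1/A$ and $1/B$ are polynomially bounded on the real axis.
\item[(iii)] Non-degeneracy: $A/B$ has a zero or a pole of odd order in the complex plane.
\end{enumerate}
The last assumption excludes, for example, the ideal gas, which has no depletion.

Let $\mathcal H_R$ be the closure in $L^2(dk)$ of the vectors (\ref{F}) with real $f,g\in C_c^\infty(0,\infty)$. The tempered distributions $f$ and $g$ can be recovered continuously from $F(k)\pm\overline{F(-k)}$. Hence every vector in $\mathcal H_R$ has $f$ and $g$ supported in $[0,\infty)$. When $A$ and $B$ are polynomials the converse also holds: the norm is then a Sobolev norm, and one can translate, mollify and cut off.

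We say that the vacuum is {\it stationary at a horizon} if there is a strongly continuous group $U_t$ of real-linear maps of $\mathcal H_R$ with two properties. It preserves the two-point function $\int\bar F_1F_2\,dk$. For some $R$, its generator acts as in (\ref{eom}) on all $f,g\in C_c^\infty(R,\infty)$. This definition allows any boundary condition, and any modification of the linear dynamics within a layer of finite thickness. Suppose that such a group exists.

\paragraph{The distant dynamics fixes the generator.}
The complex span of the vectors $F$ with $f,g\in C_c^\infty(R,\infty)$ is dense in Schwartz space. Indeed, let a tempered distribution $\Lambda$ annihilate this span. Then $S^{1/2}\Lambda$ and $S^{-1/2}\Lambda$ have Fourier transforms supported in the same half-line. They are therefore boundary values of functions $h_+$ and $h_-$ holomorphic in the same half-plane.

A holomorphic function whose distributional boundary value vanishes on an interval is zero \cite{Hormander}. Since $S$ is analytic near the real axis, we get $h_+=Sh_-$ there, and hence $Bh_+^2=Ah_-^2$ in the whole half-plane. Because $A/B$ is even, a zero or pole of odd order lies in that half-plane. This forces $h_\pm=0$, so $\Lambda=0$.

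By this density, $U_t$ extends complex-linearly to a unitary group on $L^2(dk)$. Its self-adjoint generator is closed, and $D$ is continuous on Schwartz space by (i) and (ii). The generator therefore agrees with $D$ on all Schwartz functions.

\paragraph{The Hamiltonian is local.}
Take $f\in C_c^\infty(0,\infty)$ and $g=0$. The derivative of $U_tF$ at $t=0$ lies in $\mathcal H_R$, and it corresponds to the pair $(0,A_xf)$. Hence $A_xf$ vanishes for $x<0$.

If $a(x-x')$ is the kernel of $A$, this says that $(x+x')\,a(x-x')=0$ for $x<0<x'$. At a fixed negative value of $x-x'$, the sum $x+x'$ ranges over an open interval. So the even distribution $a$ is supported at the origin, and $A$ is a polynomial. The same argument applies to $B$.

\paragraph{The degree is at most four.}
Let $AB$ have degree $2\nu$, and suppose $\nu\ge3$. The rapidity ranges over a finite interval $(0,L)$, with $k=-\infty$ at $\tau=0$ and $k=0$ at $\tau=L/2$. Put $G=\epsilon^{1/2}F$. Every self-adjoint extension of $i\partial_\tau$ on this interval generates the translations of functions continued by $G(\tau+L)=e^{i\vartheta}G(\tau)$, for some phase $\vartheta$. We continue $k(\tau)$ periodically.

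Take a nonzero $f\in C_c^\infty(0,\infty)$. Let $G_1$ and $G_2$ correspond to $(f,0)$ and $(f',0)$, so that $G_2=ikG_1$. Their translates by $L/2$ belong to $\mathcal H_R$. Each translate thus has the form $(A^{1/2}\hat f_j+iB^{1/2}\hat g_j)/\sqrt2$, where $\hat f_j$ and $\hat g_j$ are boundary values from ${\rm Im}\,k<0$.

Near $k=0$, the functions $A^{1/2}$, $B^{1/2}$ and $\tau(k)$ are analytic, and $d\tau/dk>0$. Undoing the translation, we find that near $\tau=0$ the functions $G_1$ and $G_2$ are boundary values of functions $h_1$ and $h_2$ holomorphic in a lower half-disc. Also $h_2\not\equiv0$, since $\hat f$ is a nonzero entire function.

On the other hand, $\int_{|k|}^\infty dk'/\epsilon$ equals $|k|^{1-\nu}$ times a convergent series in $k^{-2}$ with positive leading term. Inverting this relation gives a holomorphic function $\varphi$, with $\varphi(0)=0$ and $\varphi'(0)>0$, such that for small $|\tau|$
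\begin{equation}
\frac1k=-\varphi\big(\tau^{1/(\nu-1)}\big)\quad(\tau>0),\qquad
\frac1k=\varphi\big((-\tau)^{1/(\nu-1)}\big)\quad(\tau<0).
\end{equation}
Both expressions continue to the lower half-disc. By uniqueness of boundary values, both must equal $ih_1/h_2$ there. Comparing them as $\tau\to0$ along the negative imaginary axis gives $e^{i\pi/(\nu-1)}=-1$. This is false for $\nu\ge3$, so $\deg AB\le4$.

\paragraph{All the remaining cases are thermal.}
Let $A$ and $B$ be polynomials with $\deg AB\le4$. By (iii) and evenness, $AB$ is not constant and its zeros are simple. Up to rescalings and the exchange of $\eta$ and $\theta$, the degrees of $(A,B)$ are $(0,2)$, $(2,2)$ or $(0,4)$.

The first case is the massive Klein--Gordon field. Its vacuum on a half-space is KMS for the boosts, at inverse temperature $2\pi$ when the speed of light is one \cite{BW}. The second case is Result 1 with $p>0$. It remains to treat $A=1$, $B=\epsilon^2$, where $\epsilon^2$ is a quartic whose zeros need not be purely imaginary.

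The curve $y^2=B(k)$ is a torus, uniformized by $d\tau=dk/y$. Its points with real or infinite $k$ form two circles, $y>0$ and $y<0$, along which $d\tau$ is real. We put the first circle on the real $\tau$ axis, with $k=\infty$ at $\tau=0$. Then $k(\tau)$ is odd and $y(\tau)$ is even.

The part of the torus over ${\rm Im}\,k<0$ is a cylinder $-\beta/2<{\rm Im}\,\tau<0$ of circumference $L$. This defines $\beta$. The map $y\to-y$ reverses $d\tau$ and exchanges the two circles, so it has the form $\tau\to\tilde\tau=\sigma-i\beta/2-\tau$ with $\sigma$ real. Consequently the shift by $\sigma-i\beta/2$ sends $(k,y)$ to $(-k,-y)$.

We use half-line test functions as before, but now require $g(0)=0$ and allow $f$ to contain a multiple of $\delta(x)$. Thus $\hat f=O(1)$ and $\hat g=O(k^{-2})$ at infinity. These pairs lie in $\mathcal H_R$ and are dense in it. The function $G=(\hat f+iy\hat g)/\sqrt2$ is holomorphic on the cylinder, smooth on its closure, and obeys
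\begin{equation}\label{key2}
G(\tau+\sigma-i\beta/2)=\overline{G(\tau)}\qquad(\tau\ {\rm real}).
\end{equation}
Conversely, every such $G$ arises from
\begin{equation}
\hat f=\frac{G(\tau)+G(\tilde\tau)}{\sqrt2},\qquad \hat g=\frac{G(\tau)-G(\tilde\tau)}{i\sqrt2\,y}.
\end{equation}
The zeros of $y$ are simple and are the fixed points of $\tau\to\tilde\tau$, so $\hat g$ is regular. Reality follows from (\ref{key2}) as in Section \ref{modes}.

Translations in $\tau$ therefore preserve $\mathcal H_R$, and they provide the group $U_t$. Eq.~(\ref{key2}) gives $\overline{G_{-\lambda}}=e^{-i\lambda\sigma-\beta\lambda/2}G_\lambda$ for $\lambda\in(2\pi/L)\mathbb Z$. The phase cancels in the two-point function, and the KMS condition (\ref{KMS}) follows. The mode $\lambda=0$ is the value $\eta(0)$ of the field at the horizon. It is conserved and commutes with all exterior observables. This completes the classification.

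\medskip\noindent
{\bf Result 2.} {\it Under the assumptions (i)--(iii), the following statements are equivalent.
\begin{enumerate}
\item[(a)] The vacuum is stationary at a horizon.
\item[(b)] The vacuum is stationary at a horizon and is a KMS state at a finite nonzero temperature.
\item[(c)] $A$ and $B$ are polynomials, and $\epsilon^2=AB$ has degree at most four.
\end{enumerate}}

Consider a Bose gas with a radial potential of finite range, with $\tilde V$ bounded, $\tilde V(0)>0$ and a stable spectrum. In any channel $p>0$ we have $B(ip)=2n\tilde V(0)\ne0$. Hence $A/B$ has a simple zero at $k=ip$, and Result 2 applies. A bounded polynomial is constant, so the contact interaction is the only such potential with an exactly thermal horizon.

Result 2 also covers a real scalar field with the superluminal dispersion $\epsilon^2=c^2{\bf k}^2+{\bf k}^4/4$ used in models of Hawking radiation \cite{Corley}. Its channels $p>0$ are exactly thermal. Their rapidity is the one in (\ref{unif}), so their temperature is again (\ref{T}). A sextic term destroys even stationarity, whenever (iii) holds.

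\subsection{Other redshift profiles}

The linear lapse is also forced. Take the contact interaction with $p>0$, and a smooth lapse $N(x)$ on some interval. Then $2A_x$ is replaced by $-\partial_xN\partial_x+p^2N$, and $2B_x$ by the same expression with $P$ in place of $p$.

Let $X(r)$ and $Y(r)$ be the kernels of $S$ and $S^{-1}$, and put $E=-Y''+p^2Y=-X''+P^2X$. For $r=x-x'\ne0$, stationarity of the correlation between $\eta(x)$ and $\theta(x')$ requires
\begin{equation}
[N(x)-N(x')]\,E(r)=N'(x)Y'(r)+N'(x')X'(r).
\end{equation}
Adding the same equation with $x$ and $x'$ exchanged gives
\begin{equation}
[N'(x)-N'(x')]\,[Y'(r)-X'(r)]=0 .
\end{equation}
Now $S^{-1}-S=2c^2/\epsilon$. Deforming its Fourier integral onto the branch cut, we find
\begin{equation}
Y(r)-X(r)=\frac{4c^2}{\pi}\int_p^P\frac{e^{-t|r|}\,dt}{\sqrt{(t^2-p^2)(P^2-t^2)}} ,
\end{equation}
whose derivative does not vanish for $r\ne0$. Hence $N'$ is constant. The only lapses that leave the vacuum stationary are the constant ones and those of a Rindler horizon.

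\section{Conclusions}

We have given an exact form to the proposal of \cite{Arraut} that a condensate at zero temperature is equivalent to a horizon. Seen from one side of a plane, the depleted vacuum is a thermal state of the redshifted gas, and the Bogoliubov coefficients satisfy Hawking's relation at every frequency. Eqs.~(\ref{T}) and (\ref{dict}) replace the low-momentum matching. This exactness is special: it requires a linear lapse, a local Hamiltonian and a dispersion relation that is at most quartic.

The results have three limits. They concern the quadratic Bogoliubov theory, and make no claim about interactions between quasiparticles. The converse statements were proved for gapped channels, which for the Bose gas means $p>0$. Finally, the state describes an eternal horizon in equilibrium, like the Hartle--Hawking state, and not a horizon that loses mass. The size of the deviations for strongly correlated gases, and the flux produced by a lapse that becomes constant at large distance, remain open problems.

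\end{document}
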